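\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Av}{\mathcal{A}_{\mathrm v}}
\newcommand{\opL}{\mathrm{L}}
\newcommand{\opR}{\mathrm{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
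\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spanop}{span}

\title[A multiplicative Burnside theorem]{A multiplicative Burnside theorem and the multiplication semigroups of simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be an algebraically closed field of any characteristic, and let $\cL\subseteq M_d(\K)$ be a linear subspace which contains the identity and acts irreducibly. By Burnside's theorem, the products of elements of $\cL$ span $M_d(\K)$. We prove that every invertible matrix is itself such a product, unless the invertible elements of $\cL$ generate a Clifford group in a spin or half-spin representation. We deduce a description of the semigroup generated by the multiplication operators of an arbitrary finite-dimensional unital simple algebra, with no identities assumed. Apart from associative matrix algebras and the octonions, it contains every invertible operator, and it is the full endomorphism semigroup exactly when some multiplication operator has corank one. We also determine the corresponding semigroup for simple Lie algebras over $\K$ in characteristic zero, and for unital central simple non-alternative algebras over the reals and over large finite fields. The main step is a recognition theorem for linear algebraic groups that contain the units of an algebra $\K[a]$ of dimension at least three.
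\end{abstract}

\keywords{Multiplication operator, nonassociative algebra, matrix semigroup, Burnside's theorem, Clifford group, simple Lie algebra}
\subjclass[2020]{17A60, 15A23, 15A30, 20M20, 20G15, 17B20}

\maketitle

\section{Introduction}

Let $\cA$ be a finite-dimensional algebra over a field, not assumed to satisfy any identity, and let $\Av$ be its underlying vector space. Each $a\in\cA$ defines two \emph{multiplication operators}, $\opL_a(x):=ax$ and $\opR_a(x):=xa$. Under composition they generate the \emph{multiplication semigroup}
\[
\MS(\cA):=\langle \opL_a,\opR_a:a\in\cA\rangle\subseteq\End(\Av).
\]

Throughout, $\K$ is an algebraically closed field of arbitrary characteristic, and $V$ is a $\K$-vector space of finite dimension $d\ge2$. For $X\subseteq\End(V)$, let $X^N$ be the set of products of exactly $N$ elements of $X$, and put
\[
\langle X\rangle:=\bigcup_{N\ge1}X^N,\qquad X^\times:=X\cap\GL(V).
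\]
We write $\rho(X)$ for the largest rank of a singular element of $X$, and $\rho(\cA)$ for the largest rank of a singular multiplication operator of $\cA$.

Burnside's theorem says that $\langle X\rangle$ spans $\End(V)$ if $X$ acts irreducibly. Much less is known about $\langle X\rangle$ itself, even when $X$ is a linear space. De Seguins Pazzis \cite{dSP} proved, over any field, that a subspace of codimension less than $d-1$ generates all matrices as a semigroup. Ye and Lim \cite{YL} treated complex Toeplitz and Hankel matrices, and Ye \cite{Ye} treated further structured spaces and generic subspaces of certain dimensions; see \cite{JK} for a recent account. For algebras, Nagy \cite{Nagy} used the classification of finite transitive linear groups to show that the multiplication group of a finite semifield contains the special linear group over its centre.

Our starting point is the theorem of Gogi\'c, Kazalicki and Toma\v{s}evi\'c \cite{GKT} that $\MS(\cA)=\End(\Av)$ for the Jordan algebra $\cA=M_n(\F)^+$, over any field $\F$ of characteristic different from $2$. Their proof builds transvections from explicit matrix identities. Related questions on Jordan products of idempotents are studied in \cite{GT}. In \cite[Remark~5.1]{GKT} the authors ask which features of $M_n(\F)^+$ account for their theorem and how far it extends, and they mention simple Lie algebras in particular.

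Over algebraically closed fields we answer this for all unital algebras at once.

\begin{theorem}\label{thm:algebras}
Let $\cA$ be a finite-dimensional unital simple algebra over $\K$. Then $\cA$ is an associative matrix algebra $M_n(\K)$, or $\cA$ is the octonion algebra, or
\[
\MS(\cA)=\GL(\Av)\cup\{T\in\End(\Av):\rk T\le\rho(\cA)\}.
\]
Moreover, a nonzero finite-dimensional unital $\K$-algebra satisfies $\MS(\cA)=\End(\Av)$ if and only if it is simple and has a multiplication operator of rank $\dim\cA-1$.
\end{theorem}

Both exceptions are needed. For $M_n(\K)$ the semigroup consists of the maps $x\mapsto axb$, and for the octonions each of its elements multiplies the norm by a scalar. The rank condition holds whenever $\cA$ has an idempotent $e$ with $\ker(\opL_e-\id)=\K e$. This covers $M_n(\K)^+$, and equally the complex Griess algebra of the Monster. The Jordan identity plays no role.

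Behind Theorem~\ref{thm:algebras} is a version of Burnside's theorem in which no sums of products are taken. Call a subspace of $\End(V)$ \emph{quadratic} if all of its elements have minimal polynomial of degree at most $2$.

\begin{theorem}\label{thm:burnside}
Let $\cL\subseteq\End(V)$ be a linear subspace which contains $\id$ and acts irreducibly. Then exactly one of the following holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every invertible operator is a product of $2d^2$ elements of $\cL$, and
\[
\langle\cL\rangle=\GL(V)\cup\{T\in\End(V):\rk T\le\rho(\cL)\}.
\]
\item The space $\cL$ is quadratic, of dimension $m=5$ or $m\ge7$. In this case $V$ is a spin or half-spin module for $\Spin_m$, and $\langle\cL^\times\rangle$ is the image of $\K^\times\Spin_m$.
\end{enumerate}
\end{theorem}

For instance, if $A,B\in M_d(\K)$ have no common nontrivial invariant subspace, then every invertible matrix is a product of $2d^2$ matrices $\alpha I+\beta A+\gamma B$. Counting dimensions shows that $(d^2-1)/2$ factors are necessary. We also characterize all linear spaces, with or without the identity, that generate the full semigroup.

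\begin{theorem}\label{thm:criterion}
A linear subspace $\cL\subseteq\End(V)$ satisfies $\langle\cL\rangle=\End(V)$ if and only if it contains operators of ranks $d$ and $d-1$, and $\cL^N$ spans $\End(V)$ for some $N$.
\end{theorem}

In a Lie algebra no multiplication operator is invertible. The first and last factors of a product restrict its image and its kernel, and for simple Lie algebras there is no other restriction.

\begin{theorem}\label{thm:lie}
Let $\operatorname{char}\K=0$, and let $\fs$ be a finite-dimensional simple Lie algebra over $\K$. An operator $T\in\End(\fs)$ belongs to $\MS(\fs)$ if and only if there are $x,y\in\fs$ with
\[
\ker(\ad x)\subseteq\ker T\qquad\text{and}\qquad \im T\subseteq[y,\fs].
\]
\end{theorem}

Over other fields the determinant is a further invariant. Let $\Delta(\cA)$ be the multiplicative semigroup generated by the nonzero determinants of multiplication operators. Recall that an algebra is \emph{central simple} if it is simple after extension of scalars to an algebraic closure, and \emph{alternative} if it satisfies $a(ax)=a^2x$ and $(xa)a=xa^2$.

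\begin{theorem}\label{thm:fields}
For every $d$ there is $q_0(d)$ with the following property. Let $\F$ be $\R$ or a finite field with more than $q_0(d)$ elements. If $\cA$ is a $d$-dimensional unital central simple $\F$-algebra which is not alternative, then
\[
\MS(\cA)=\{T:\det T\in\Delta(\cA)\}\cup\{T:\rk T\le\rho(\cA)\}.
\]
\end{theorem}

Theorems~\ref{thm:algebras}, \ref{thm:burnside} and~\ref{thm:fields} rest on a statement about algebraic groups. Call $G\subseteq\GL(V)$ \emph{tensor indecomposable} if there is no decomposition $V=V'\otimes V''$ with $\dim V',\dim V''>1$ and $G\subseteq\GL(V')\otimes\GL(V'')$.

\begin{theorem}\label{thm:recognition}
Let $G\subseteq\GL(V)$ be a closed connected subgroup which acts irreducibly and is tensor indecomposable. If $\K[a]^\times\subseteq G$ for an operator $a$ whose minimal polynomial has degree at least $3$, then $G=\GL(V)$.
\end{theorem}

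The link with linear spaces is that polynomials over $\K$ split into linear factors, so that
\begin{equation}\label{eq:split}
\K[a]^\times=\langle(\K\id+\K a)^\times\rangle .
\end{equation}

Section~\ref{sec:prelim} attaches a connected group to a linear space and collects standard tools. Section~\ref{sec:recognition} proves Theorem~\ref{thm:recognition}, without using the classification of simple groups or of their representations. When $a$ has two distinct eigenvalues, we construct an associative algebra normalized by $G$. When $a$ is nilpotent, we construct three idempotents which reduce the problem to the first case. Section~\ref{sec:spaces} deduces Theorems~\ref{thm:algebras}--\ref{thm:criterion}, and also lists the connected irreducible groups generated by linear spaces in characteristic zero. Sections~\ref{sec:lie} and~\ref{sec:fields} prove Theorems~\ref{thm:lie} and~\ref{thm:fields}.

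In contrast with \cite{GKT}, some restriction on the field is unavoidable in this generality: Theorem~\ref{thm:fields} fails over $\Q$ (Remark~\ref{rem:Q}).

\section{Products of subspaces and connected groups}\label{sec:prelim}

Topological terms refer to the Zariski topology, and $\overline G$ denotes the closure of $G$ in $\End(V)$. The first lemma is a coset version of the usual argument for groups generated by irreducible sets \cite[\S2.2]{Borel}.

\begin{lemma}\label{lem:group}
Let $X\subseteq\GL(V)$ be a Zariski-irreducible constructible set with $\K^\times X=X$, and let $x\in X$. There is a closed connected subgroup $H=H(X)$, containing $\K^\times$ and normalized by $x$, such that
\[
X\subseteq xH,\qquad X^N=x^NH\quad(N\ge2d^2).
\]
It is the smallest subgroup normalized by $x$ that contains $x^{-1}X$. If $\id\in X$, then $\langle X\rangle=X^{2d^2}=H$.
\end{lemma}

\begin{proof}
The closure $X_N$ of $X^N$ in $\GL(V)$ is irreducible, and $X_{N+1}$ contains $yX_N$ and $X_Ny$ for all $y\in X$. Hence $\dim X_m=\dim X_{m+1}$ for some $m\le d^2$, and then
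\[
X_{m+1}=yX_m=X_my\qquad(y\in X).
\]
The closed subgroup $H:=\{h:X_mh=X_m\}$ is therefore normalized by $x$ and contains $Xx^{-1}\supseteq\K^\times$. Thus $X\subseteq xH$ and $X_m\subseteq x^mH\subseteq X_mH=X_m$. In particular, $H$ is connected.

For $g\in x^{2m}H$, both $X^m$ and $g(X^m)^{-1}$ contain dense open subsets of $x^mH$, so they meet. Hence $X^{2m}=x^{2m}H$, and multiplication by powers of $x$ gives $X^N=x^NH$ for $N\ge2m$. If $H'$ is normalized by $x$ and $X\subseteq xH'$, then $X^N\subseteq x^NH'$, so $H\subseteq H'$. For the last claim take $x=\id$.
\end{proof}

Singular operators are handled as in \cite[Lemma~4.4]{GKT}.

\begin{lemma}\label{lem:singular}
Let $\F$ be any field. A subsemigroup of $M_d(\F)$ containing $\SL_d(\F)$ and a singular matrix of rank $r$ contains all matrices of rank at most $r$.
\end{lemma}

\begin{proof}
For $j<d$, the matrix $\diag(I_j,0)$ is unchanged by scaling its last row or column. So the matrices of rank $j$ form one orbit under left and right multiplication by $\SL_d(\F)$. For $1\le j<d$, some product of two diagonal idempotents of rank $j$ has rank $j-1$.
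\end{proof}

Conversely, a singular product has a singular factor, so a singular element of $\langle X\rangle$ has rank at most $\rho(X)$. The next two lemmas concern tensor decompositions.

\begin{lemma}\label{lem:normalized}
Let $G\subseteq\GL(V)$ be a closed connected subgroup acting irreducibly, and let $B\subseteq\End(V)$ be a subalgebra which contains $\id$ and is normalized by $G$. Then $B$ is isomorphic to a full matrix algebra. If $G$ is tensor indecomposable, then $B=\K\id$ or $B=\End(V)$.
\end{lemma}

\begin{proof}
If $J$ is the radical of $B$, then $JV$ is a proper $G$-invariant subspace, so $J=0$. Being connected, $G$ fixes each of the finitely many central idempotents of $B$, so $B$ is simple. Hence $V=V'\otimes V''$ with $B=\End(V')\otimes\id$. By the Skolem--Noether theorem, the normalizer of $B$ is $\GL(V')\otimes\GL(V'')$.
\end{proof}

\begin{lemma}\label{lem:segre}
Let $\cL\subseteq\End(V'\otimes V'')$ be a subspace with $\id\in\cL$ and $\cL^\times\subseteq\GL(V')\otimes\GL(V'')$. Then $\cL\subseteq\End(V')\otimes\id$ or $\cL\subseteq\id\otimes\End(V'')$.
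\end{lemma}

\begin{proof}
Pure tensors form a closed set and $\cL^\times$ is dense in $\cL$, so every element of $\cL$ has the form $a'\otimes a''$. Since $a'\otimes a''+\id\otimes\id$ is also pure, $a'$ or $a''$ is scalar. A vector space is not the union of two proper subspaces.
\end{proof}

We use two standard facts about a closed connected subgroup $G\subseteq\GL(V)$ with Lie algebra $\fg\subseteq\End(V)$.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item Let $\lambda\colon\K^\times\to G$ be a cocharacter with centralizer $Z$ in $G$, and let $U^\pm$ consist of those $g\in G$ for which $\lambda(t)^{\pm1}g\lambda(t)^{\mp1}\to\id$ as $t\to0$. Then $Z,U^+,U^-$ are closed and connected, their Lie algebras are the parts of $\fg$ of zero, positive and negative weight, and $U^-ZU^+$ is open and dense in $G$ \cite[Proposition~2.1.8]{CGP}. In particular, these three subgroups generate $G$.
\item If $G$ is reductive, every element of $G(\K((t)))$ has the form $k_1\lambda(t)k_2$, where $k_1,k_2\in G(\K[[t]])$ and $\lambda$ is a cocharacter of $G$. This is the Cartan decomposition \cite{IM}.
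\end{enumerate}
The next lemma is well known in the theory of reductive monoids of Putcha and Renner; see \cite{Renner}.

\begin{lemma}\label{lem:regular}
Let $G\subseteq\GL(V)$ be a closed connected subgroup acting irreducibly. Every $y\in\overline G$ has the form $g_1eg_2$, where $g_1,g_2\in G$ and $e=\lim_{t\to0}\lambda(t)$ is the projection onto the zero weight space of a cocharacter $\lambda$ of $G$.
\end{lemma}

\begin{proof}
The group $G$ is reductive, since it has a faithful irreducible module. Normalizing a curve in $\overline G$ which passes through $y$ and meets $G$, we obtain $\gamma\in G(\K((t)))$ with entries in $\K[[t]]$ and $\gamma(0)=y$. Write $\gamma=k_1\lambda(t)k_2$ as in (F2). Then $\lambda(t)$ has entries in $\K[[t]]$, and we may put $t=0$.
\end{proof}

\section{From commutative subalgebras to \texorpdfstring{$\GL(V)$}{GL(V)}}\label{sec:recognition}

In this section we prove Theorem~\ref{thm:recognition}. Throughout, $G\subseteq\GL(V)$ is a closed connected subgroup which contains $\K^\times$ and acts irreducibly, and $\fg$ is its Lie algebra.

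We shall recognize $\GL(V)$ in the following way. Suppose that $G$ contains all upper and all lower block unitriangular matrices for a decomposition of $V$ into at least two nonzero summands. Then it contains the elementary transvections between different blocks, and the remaining ones are commutators of these. So $G\supseteq\K^\times\SL(V)=\GL(V)$.

\subsection{Groups containing a corner}
Suppose that $V=V_1\oplus V_2$ with $V_1,V_2\ne0$, and that
\begin{equation}\label{eq:corner}
\lambda(t):=t\id_{V_1}\oplus\id_{V_2}\in G\qquad(t\in\K^\times).
\end{equation}
The groups of (F1) then have the form $U^+=\id+P$ and $U^-=\id+Q$, for additive subgroups $P\subseteq\Hom(V_2,V_1)$ and $Q\subseteq\Hom(V_1,V_2)$. Conjugation by $\lambda(t)$ shows that $P$ and $Q$ are linear subspaces. They are therefore the Lie algebras of $U^\pm$, that is,
\[
P=\fg\cap\Hom(V_2,V_1),\qquad Q=\fg\cap\Hom(V_1,V_2).
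\]

\begin{lemma}\label{lem:PQ}
Assume \eqref{eq:corner}. Then $Z$ acts irreducibly on $V_1$, the set $QV_1$ spans $V_2$, and no nonzero vector of $V_2$ is annihilated by $P$.
\end{lemma}

\begin{proof}
Let $0\ne W\subseteq V_1$ be $Z$-invariant. As $U^+$ fixes $V_1$ pointwise, $U^-ZU^+$ maps $W$ into $W+\spanop QW$. By density so does $G$, whence $W+\spanop QW=V$. This gives the first two claims. The subspace of $V_2$ annihilated by $P$ is invariant under $Z$ and fixed pointwise by $U^\pm$, so it is zero.
\end{proof}

\begin{proposition}\label{prop:corank}
If $\overline G$ contains an operator of rank $d-1$, then $G=\GL(V)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:regular}, some cocharacter of $G$ is trivial on a hyperplane $V_2$ and acts by $t^k$, $k>0$, on a complementary line $V_1$. Every element of $\K^\times$ is a $k$th power, so \eqref{eq:corner} holds. Since $\dim V_1=1$, Lemma~\ref{lem:PQ} gives $P=\Hom(V_2,V_1)$ and $Q=\Hom(V_1,V_2)$.
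\end{proof}

In the next proof, matrix units turn a Jordan triple product into an associative one. This device is familiar from coordinatization theorems for Jordan algebras and root-graded Lie algebras; compare \cite{BM}.

\begin{proposition}\label{prop:corner}
Assume \eqref{eq:corner}, and let $G$ be tensor indecomposable. If $h\oplus\id_{V_2}\in G$ for some nonscalar $h\in\GL(V_1)$, then $G=\GL(V)$.
\end{proposition}

\begin{proof}
Let $C\subseteq\End(V_1)$ be the span of the group $\{h:h\oplus\id_{V_2}\in G\}$. It is an algebra normalized by the image of $Z$ in $\GL(V_1)$. By Lemmas~\ref{lem:PQ} and~\ref{lem:normalized}, it has matrix units $\varepsilon_{ij}$, $1\le i,j\le m$, with $\sum_i\varepsilon_{ii}=\id_{V_1}$. By hypothesis $m\ge2$. Conjugation by the elements $h\oplus\id_{V_2}$ shows that $CP\subseteq P$ and $QC\subseteq Q$.

For $Y,Y'\in P$ and $W,W'\in Q$ we have
\begin{align}
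[[Y,W],Y']&=YWY'+Y'WY\in P,\label{eq:tripleP}\\
[[W,Y],W']&=WYW'+W'YW\in Q.\label{eq:tripleQ}
\end{align}
Given $i,j$, choose $k\ne j$. Applying \eqref{eq:tripleP} to $\varepsilon_{ki}Y$, $W\varepsilon_{jj}$, $Y'$ gives $\varepsilon_{ki}YW\varepsilon_{jj}Y'\in P$, because $\varepsilon_{jj}\varepsilon_{ki}=0$. Multiplying on the left by $\varepsilon_{ik}$ and summing over $i,j$, we get $YWY'\in P$. Likewise \eqref{eq:tripleQ}, applied to $W\varepsilon_{ik}$, $\varepsilon_{jj}Y$, $W'$, gives $W'\varepsilon_{jj}YW\varepsilon_{ik}\in Q$ and then $W'YW\in Q$. Thus
\[
PQP\subseteq P,\qquad QPQ\subseteq Q.
\]
Consequently the span $B$ of $\id$, $P$, $Q$, $PQ$ and $QP$ is an algebra. It is normalized by $Z$ and contains $U^\pm$, so it is normalized by $G$. Since $Q\ne0$, Lemma~\ref{lem:normalized} gives $B=\End(V)$. The off-diagonal blocks of $B$ are $P$ and $Q$, so $P=\Hom(V_2,V_1)$ and $Q=\Hom(V_1,V_2)$.
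\end{proof}

\subsection{The nilpotent case}
If $a$ is nilpotent, then $\K[a]$ has no nontrivial idempotents. We shall instead find a corner in the normalizer of $\fg$.

\begin{proposition}\label{prop:nilpotent}
Let $G$ be tensor indecomposable. If $\K[a]^\times\subseteq G$, where $a^k=0\ne a^{k-1}$ and $k\ge3$, then $G=\GL(V)$.
\end{proposition}

\begin{proof}
Put $z:=a^{k-1}$ and $b:=a^{k-2}$. Then $ab=z$, and $z$ annihilates $a$, $b$ and $z$ on both sides. The algebra $\K[a]$ lies in both $\fg$ and $\overline G$. Let
\[
\Gamma:=\{g\in\GL(V):g\fg g^{-1}=\fg\},
\]
a closed subgroup containing $G$.

\smallskip
\emph{Step 1: for every $X\in\fg$, the operators $zXa$, $bXz$ and $zXz$ lie in $\fg$.}
For all $t\in\K$, the space $\fg$ contains
\begin{align*}
(\id-ta)X(\id-ta)^{-1}&=X+\sum_{j\ge0}t^{j+1}[X,a]a^j,\\
(\id-ta)^{-1}X(\id-ta)&=X+\sum_{j\ge0}t^{j+1}a^j[a,X].
\end{align*}
The coefficients of $t^k$ give $aXz\in\fg$ and $zXa\in\fg$. Since $[a,a^iXz]=a^{i+1}Xz$, we have $a^iXz\in\fg$ for all $i\ge1$.

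\smallskip
\emph{Step 2: there is $f\in\fg$ with $f^2=0$, $zfz=z$, $fzf=f$ and $\id+\K f\subseteq\Gamma$.}
Write $z=g_1eg_2$ as in Lemma~\ref{lem:regular}. The open set $O:=\{g\in G:\rk(zgz)=\rk z\}$ contains $g_2^{-1}g_1^{-1}$. As $G$ is connected, we may choose $g\in O\cap O^{-1}$. Put $z':=gzg^{-1}$, so that $z'\in\fg$ and $z'\fg z'\subseteq\fg$.

Both $zz'$ and $z'z$ have the same rank as $z$, so the maps $z\colon\im z'\to\im z$ and $z'\colon\im z\to\im z'$ are bijective. Choose a polynomial $p$ such that $p(zz')$ inverts $zz'$ on $\im z$, and put
\[
f:=z'p(zz').
\]
Then $zfz=z$. The operator $fzf-f$ has image in $\im z'\cap\ker z=0$, so $fzf=f$.

The operator $f$ is a linear combination $\sum_jc_jw_j$ of the words $w_j:=z'(zz')^j$. Each $w_j$ is a palindrome of odd length in $z,z'$. Since the maps $X\mapsto zXz$ and $X\mapsto z'Xz'$ preserve $\fg$, we get $w_j\in\fg$ and $w_j\fg w_j\subseteq\fg$. Also $w_iw_j=0$ for all $i,j$. Thus $f\in\fg$ and $f^2=0$. The identity
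\[
(\id+tw_j)X(\id-tw_j)=X+t[w_j,X]-t^2w_jXw_j
\]
shows that $\id+tw_j\in\Gamma$. Hence $\id+tf=\prod_j(\id+tc_jw_j)\in\Gamma$.

\smallskip
\emph{Step 3: $\Gamma=\GL(V)$.}
The operators
\[
e_1:=zf,\qquad e_3:=fz,\qquad e_2:=\id-e_1-e_3
\]
are orthogonal idempotents. Write $X_{ij}:=e_iXe_j$, so that $z=z_{13}$ and $f=f_{31}$. As $e_1,z,f,e_3$ are $2\times2$ matrix units, $\id+\K z$ and $\id+\K f$ generate a copy of $\SL_2(\K)$ in $\Gamma$. It contains $te_1+e_2+t^{-1}e_3$ for all $t\ne0$. Therefore $\fg$ is graded, the block $(i,j)$ having degree $j-i$.

We have $ae_1=0$ and $e_3b=0$. By Step~1, $\fg$ contains
\[
zfa=a_{12}+a_{13}\qquad\text{and}\qquad bfz=b_{13}+b_{23}.
\]
It thus contains their components $u:=a_{12}$ and $v:=b_{23}$ of degree $1$. Moreover,
\[
uv=e_1ae_2be_3=e_1abe_3=z.
\]
In particular, $e_2\ne0$ and $uvf=e_1$.

Let $Y=Y_{12}+Y_{23}\in\fg$ have degree $1$. Block multiplication gives $[v,f]=vf$, $[f,u]=fu$, $[Y,v]=Y_{12}v$, and
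\begin{align*}
[[Y,[v,f]],u]&=[Y_{12}vf-vfY_{12},u]=Y_{12}vfu+Y_{12},\\
[[Y,v],[f,u]]&=Y_{12}vfu.
\end{align*}
Subtracting, we find $Y_{12}\in\fg$. Next let $Y=Y_{21}+Y_{32}\in\fg$ have degree $-1$. Then $[z,Y]$ has degree $1$, so its $(1,2)$ block $zY_{32}$ lies in $\fg$. Hence so does $[f,zY_{32}]=Y_{32}$.

It follows that $\fg$ is the sum of its block diagonal part and its intersections with the six off-diagonal blocks. So the identity component $\Gamma^\circ$ contains $t_1e_1+t_2e_2+t_3e_3$ for all $t_i\in\K^\times$. Since $\Gamma^\circ\supseteq G$, it acts irreducibly and is tensor indecomposable. Proposition~\ref{prop:corner}, applied to $\Gamma^\circ$ with $V_1=(e_1+e_3)V$ and $V_2=e_2V$, gives $\Gamma^\circ=\GL(V)$.

\smallskip
\emph{Step 4: $G=\GL(V)$.}
The space $\fg$ is invariant under all conjugations and contains $z$. Take a basis in which $z$ has a nonzero off-diagonal entry. Invariance under diagonal matrices shows that $\fg$ contains an off-diagonal matrix unit, and hence every nilpotent operator of rank one.

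Since $0<\rk z<d$, Lemma~\ref{lem:regular} supplies a nonscalar cocharacter of $G$. By (F1), the associated groups $U^\pm$ have the same dimensions as the full block unitriangular groups which contain them. The latter are connected, so they lie in $G$, and $G=\GL(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
Note that $\K^\times\subseteq\K[a]^\times\subseteq G$. If $a$ has only one eigenvalue, subtract it and apply Proposition~\ref{prop:nilpotent}. Otherwise, since $\dim\K[a]\ge3$, we can write $V=V_1\oplus V_2$, where $V_2$ is one generalized eigenspace of $a$, the space $V_1$ is the sum of the others, and $a|_{V_1}$ is not scalar. Then $\K[a]=\K[a|_{V_1}]\times\K[a|_{V_2}]$, and Proposition~\ref{prop:corner} applies.
\end{proof}

\section{Linear spaces of operators and unital algebras}\label{sec:spaces}

\subsection{Quadratic spaces}
The spaces to which Theorem~\ref{thm:recognition} does not apply are described by the classical theory of Clifford algebras, for which we refer to \cite{KMRT}. We call a quadratic form \emph{nondegenerate} if the radical of its polar form contains no nonzero isotropic vector.

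\begin{proposition}\label{prop:clifford}
Let $\cL\subseteq\End(V)$ be a quadratic subspace of dimension $m$ which contains $\id$ and acts irreducibly. Then $m\ge3$, the space $V$ is a spin or half-spin module for $\Spin_m$, and $\langle\cL^\times\rangle$ is the image of $\K^\times\Spin_m$. This image is $\GL(V)$ exactly when $m\in\{3,4,6\}$.
\end{proposition}

\begin{proof}
A single operator has an eigenvector, so $m\ge3$. For nonscalar $a\in\cL$ there are unique scalars $\tau(a),\nu(a)$ with
\[
a^2-\tau(a)a+\nu(a)\id=0.
\]
By Cramer's rule, $\tau$ and $\nu$ are regular on $\cL\setminus\K\id$. The omitted line has codimension at least $2$, so they extend to polynomials on $\cL$, homogeneous of degrees $1$ and $2$. Uniqueness gives $\nu(a+s\id)=\nu(a)+s\tau(a)+s^2$. Thus $\nu(\id)=1$ and $\tau(a)=\nu(a,\id)$, where $\nu(\cdot,\cdot)$ is the polar form. The involution $\bar a:=\tau(a)\id-a$ of $\cL$ satisfies
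\[
a\bar a=\bar aa=\nu(a)\id,\qquad a\bar b+b\bar a=\nu(a,b)\id .
\]
In particular, $\cL^\times=\{a:\nu(a)\ne0\}$. If $r$ is an isotropic vector in the radical, then $\bar r=-r$, $r^2=0$ and $ar=r\bar a$ for all $a\in\cL$. So $\im r$ is a proper invariant subspace, and $r=0$. Hence $\nu$ is nondegenerate.

The map $a\mapsto\left[\begin{smallmatrix}0&a\\ \bar a&0\end{smallmatrix}\right]$ extends to a representation of the Clifford algebra of $(\cL,\nu)$ on $V\oplus V$. The even part acts on the first summand, the Clifford product of $a$ and $b$ acting as $a\bar b$. This module is simple, so it is a spin or half-spin module, and $d=2^{\lfloor(m-1)/2\rfloor}$. The even Clifford group $\K^\times\Spin_m$ consists of the products of an even number of anisotropic vectors, so its image is $\langle\cL^\times\rangle$.

For $m=3,4,6$ the image is $\GL(V)$, by the isomorphisms $\Spin_3\cong\SL_2$, $\Spin_4\cong\SL_2\times\SL_2$ and $\Spin_6\cong\SL_4$. For all other $m\ge3$ its dimension is at most $1+m(m-1)/2<d^2$.
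\end{proof}

\subsection{Proofs of Theorems~\ref{thm:algebras}--\ref{thm:criterion}}

\begin{proof}[Proof of Theorem~\ref{thm:burnside}]
By Lemma~\ref{lem:group}, $G:=\langle\cL^\times\rangle=(\cL^\times)^{2d^2}$ is a closed connected group. It acts irreducibly because $\cL^\times$ spans $\cL$. It is tensor indecomposable, since otherwise $\cL$ would act reducibly by Lemma~\ref{lem:segre}. If $\cL$ is not quadratic, then $G=\GL(V)$ by \eqref{eq:split} and Theorem~\ref{thm:recognition}. If $\cL$ is quadratic, Proposition~\ref{prop:clifford} shows that exactly one of (b) and $G=\GL(V)$ holds. When $G=\GL(V)$, Lemma~\ref{lem:singular} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
The case $\cA=\K$ is trivial, so let $V:=\Av$ have dimension $d\ge2$. The linear spaces $\cL:=\{\opL_a:a\in\cA\}$ and $\cR:=\{\opR_a:a\in\cA\}$ contain $\id$. By Lemma~\ref{lem:group},
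\begin{equation}\label{eq:length}
G:=\MS(\cA)^\times=(\cL^\times\cR^\times)^{2d^2}
\end{equation}
is a closed connected group, and $\overline G\supseteq\cL\cup\cR$. Its invariant subspaces are the ideals of $\cA$, so for simple $\cA$ it acts irreducibly.

Suppose that $G$ is not tensor indecomposable. By Lemma~\ref{lem:segre}, each of $\cL,\cR$ lies in one of the two tensor factors, and by irreducibility they lie in different ones. Hence $\opL_a\opR_b=\opR_b\opL_a$ for all $a,b$. This is the associative law, so $\cA\cong M_n(\K)$.

Suppose next that $G$ is tensor indecomposable and $G\ne\GL(V)$. By \eqref{eq:split} and Theorem~\ref{thm:recognition}, $\cL$ and $\cR$ are quadratic. So for each $a$ there are scalars $\alpha,\beta$ with
\[
\opL_a^2=\alpha\opL_a+\beta\id=\opL_{\alpha a+\beta1}.
\]
Evaluation at $1$ gives $\alpha a+\beta1=a^2$, whence $\opL_a^2=\opL_{a^2}$. In the same way $\opR_a^2=\opR_{a^2}$, so $\cA$ is alternative. By Zorn's theorem \cite[Chapter~III]{Schafer}, a finite-dimensional central simple alternative algebra is associative or an octonion algebra.

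In the remaining case $G=\GL(V)$, and Lemma~\ref{lem:singular} gives the stated formula.

Finally, if $\MS(\cA)=\End(V)$, then $\cA$ is simple, and a product of rank $d-1$ must have a factor of rank $d-1$. The converse follows from Proposition~\ref{prop:corank} and Lemma~\ref{lem:singular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The rank conditions are clearly necessary, so assume them. Choose $x\in\cL^\times$ and put $H:=H(\cL^\times)$.

If $\langle\cL\rangle=\End(V)$, then $\GL(V)=\bigcup_Nx^NH$. Thus $H$ is normal with cyclic quotient, and $H\supseteq\K^\times\SL(V)=\GL(V)$. Hence $\cL^{2d^2}$ spans $\End(V)$.

Conversely, if $\cL^N$ spans $\End(V)$, so does its dense subset $(\cL^\times)^N\subseteq x^NH$. Then $H$ acts irreducibly, and $\overline H\supseteq x^{-1}\cL$ contains an operator of rank $d-1$. By Proposition~\ref{prop:corank}, $H=\GL(V)$. Lemmas~\ref{lem:group} and~\ref{lem:singular} finish the proof.
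\end{proof}

\subsection{Spaces without the identity}
If $\id\notin\cL$, further groups appear. In characteristic zero the connected irreducible ones can be listed.

\begin{theorem}\label{thm:level}
Let $\operatorname{char}\K=0$, and let $G\subseteq\GL(V)$ be a closed connected subgroup acting irreducibly. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $G=\langle\cL^\times\rangle$ for a linear subspace $\cL\subseteq\End(V)$.
\item $G=\K^\times G_0$, where $G_0$ is almost simple with highest root $\theta$, and the highest weight $\mu$ of $V$ satisfies $\mu(\theta^\vee)=1$.
\end{enumerate}
\end{theorem}

Thus $G_2,F_4,E_6,E_7$ occur, in dimensions $7,26,27,56$, and $E_8$ does not.

\begin{proof}
Assume (i), and choose $x\in\cL^\times$. The subgroup $H(\cL^\times)$ is normal in $G$. The quotient is connected and is cyclic as an abstract group, so it is trivial. If $G\subseteq\GL(V')\otimes\GL(V'')$, then $x^{-1}\cL$ lies in one tensor factor by Lemma~\ref{lem:segre}, and so does $G$ by the minimality in Lemma~\ref{lem:group}. Hence $G$ is tensor indecomposable. Being reductive, it equals $\K^\times G_0$ with $G_0$ almost simple.

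Take a nonscalar $a\in x^{-1}\cL$, so that $\K[a]^\times\subseteq G$ by \eqref{eq:split}. If $a$ is not diagonalizable, $\K[a]$ contains a nonzero square-zero operator. Otherwise \eqref{eq:corner} holds for some decomposition, and $Q$ contains one. In both cases the operator lies in the Lie algebra of $G_0$. The closure of every nonzero nilpotent orbit contains the root vector $e_\theta$ \cite[\S4.3]{CM}. So $e_\theta^2=0$ on $V$, which means $\mu(\theta^\vee)=1$.

Assume (ii), so that $e_\theta^2=0$. Choose $x$ in a maximal torus of $G_0$ at which the roots take pairwise distinct values, all different from $1$. The orbit of $e_\theta$ is an irreducible variety spanning the Lie algebra of $G_0$, so some $e$ in it has a nonzero component in every root space. Put $\cL:=\K x+\K xe$. Then $\cL^\times=\K^\times x\exp(\K e)\subseteq G$. The Lie algebra of $H(\cL^\times)$ contains $e$ and is invariant under conjugation by $x$, so it contains every root space. Thus $H(\cL^\times)=G$, and (i) follows from Lemma~\ref{lem:group}.
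\end{proof}

\section{Simple Lie algebras}\label{sec:lie}

In this section $\operatorname{char}\K=0$, the Lie algebra $\fs$ is simple, and $S:=\MS(\fs)$. Let $D_N$ be the set of products of $N$ operators $\ad x$. Orthogonality refers to the Killing form. For a Cartan subalgebra $\fh$, let $\pi_\fh$ be the projection onto $\fh^\perp=\bigoplus_\alpha\fs_\alpha$ along $\fh$. These projections will replace the identity operator.

\begin{lemma}\label{lem:projection}
There is $M$ such that $\pi_\fh\in D_M$ for every Cartan subalgebra $\fh$.
\end{lemma}

\begin{proof}
By conjugacy it suffices to treat one $\fh$. Let $\cL$ consist of the restrictions of $\ad h$, $h\in\fh$, to $E:=\fh^\perp$. Let $x\in\cL^\times$ come from a regular element $h_0$. Choose $h\in\fh$ so that the numbers $\alpha(h)/\alpha(h_0)$, for positive roots $\alpha$, are distinct, and put $a:=x^{-1}(\ad h)|_E$. Then $\K[a]$ consists of the operators that are scalar on each $\fs_\alpha\oplus\fs_{-\alpha}$. By \eqref{eq:split}, $x^2\in\K[a]^\times\subseteq H(\cL^\times)$. So Lemma~\ref{lem:group} gives $\id_E\in(\cL^\times)^M$ for large even $M$. The corresponding product on $\fs$ annihilates $\fh$, so it equals $\pi_\fh$.
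\end{proof}

Fix $\fh$, put $\pi:=\pi_\fh$ and $E:=\fh^\perp$, and identify $\End(E)$ with $\pi\End(\fs)\pi$. For Cartan subalgebras $\fh_1,\fh_2$, the map $\pi_{\fh_1}\colon\fh_2^\perp\to\fh_1^\perp$ has kernel $\fh_1\cap\fh_2^\perp$. Its corank is therefore that of the Killing pairing between $\fh_1$ and $\fh_2$.

\begin{proposition}\label{prop:liecorner}
We have $\End(E)\subseteq S$.
\end{proposition}

\begin{proof}
For a root $\alpha$, the pairing between the Cartan subalgebras $\fh$ and $\ker\alpha\oplus\K(e_\alpha+e_{-\alpha})$ has corank one. A general inner automorphism carries them to Cartan subalgebras $\fh_1,\fh_2$ which both pair nondegenerately with $\fh$. Then
\[
y:=\pi\pi_{\fh_1}\pi_{\fh_2}\pi\in S
\]
has rank $\dim E-1$.

Since $\fs=[\fs,\fs]$, the spans of the sets $D_N$ increase with $N$. By Burnside's theorem they eventually equal $\End(\fs)$. Hence, for a large multiple $N$ of $M$, the irreducible constructible set $\pi D_N\pi\subseteq S$ spans $\End(E)$ and contains $\id_E$ and $y$. Its invertible part $X$ is dense in it. By Lemma~\ref{lem:group}, $\langle X\rangle$ is a closed connected subgroup of $\GL(E)$ containing the scalars. It acts irreducibly and has $y$ in its closure, so it is $\GL(E)$ by Proposition~\ref{prop:corank}. Now apply Lemma~\ref{lem:singular}.
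\end{proof}

\begin{lemma}\label{lem:transversal}
For every $x\in\fs$ there is a Cartan subalgebra $\fh'$ with $\fh'\cap[x,\fs]=0$ and $\fh'\cap E=0$.
\end{lemma}

\begin{proof}
Consider three open conditions on $w\in\fs$: that $\ad w$ be injective on $[x,\fs]$, that it be injective on $E$, and that $w$ be regular semisimple. If each can be satisfied, then some $w$ satisfies all three, and we take $\fh':=\ker(\ad w)$. A regular element of $\fh$ satisfies the last two.

For the first, let $x=x_s+x_n$ be the Jordan decomposition and $\fc$ the centralizer of $x_s$. By the Jacobson--Morozov theorem there is an $\mathfrak{sl}_2$-triple $(x_n,h,f)$ in $\fc$; if $x_n=0$, take $f=0$. Put $w:=x_s+f$. Then
\[
\ker(\ad w)=\fc\cap\ker(\ad f),\qquad [x,\fs]\cap\fc=[x_n,\fc].
\]
These spaces intersect trivially by the representation theory of $\mathfrak{sl}_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
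Necessity is clear. Given $T,x,y$ as in the theorem, choose $\fh'$ for $x$ and $\fh''$ for $y$ by Lemma~\ref{lem:transversal}. Consider the elements
\[
A:=\pi\pi_{\fh'}\ad x,\qquad B:=(\ad y)\pi_{\fh''}\pi
\]
of $S$. Since $\pi_{\fh'}$ is injective on $[x,\fs]$ and $\pi$ is injective on $(\fh')^\perp$, we have $\ker A=\ker(\ad x)$. Also $\pi_{\fh''}(E)=(\fh'')^\perp$ and
\[
(\fh'')^\perp+\ker(\ad y)=(\fh''\cap[y,\fs])^\perp=\fs,
\]
so $B(E)=[y,\fs]$. As $\im A\subseteq E$, the hypotheses on $T$ give $T=BCA$ for some $C\in\End(E)$. By Proposition~\ref{prop:liecorner}, $T\in S$.
\end{proof}

\section{Other ground fields}\label{sec:fields}

Let $\cA$ be a unital central simple algebra of dimension $d$ over a field $\F$, and assume that it is not alternative. Put $S:=\MS(\cA)$. By Theorem~\ref{thm:algebras} and \eqref{eq:length}, the polynomial map
\[
\varphi(a_1,b_1,\dots,a_N,b_N):=\opL_{a_1}\opR_{b_1}\cdots\opL_{a_N}\opR_{b_N},\qquad N=2d^2,
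\]
is dominant over an algebraic closure of $\F$.

\subsection{Infinite fields}

\begin{proposition}\label{prop:transitive}
If $\F$ is infinite, then for all nonzero $v,w\in\cA$ some element of $S^\times$ maps $v$ to $w$. If $\F=\R$, then $\SL(\Av)\subseteq S$.
\end{proposition}

\begin{proof}
As $\varphi$ is dominant, $S^\times$ is Zariski dense in $\GL(\Av)$. So there is $s\in S^\times$ such that $\opR_u$ is invertible for $u:=s(v)$; this open condition holds when $s(v)=1$. Similarly there is $s'\in S^\times$ such that $\opL_c$ is invertible for $c:=\opR_u^{-1}(s')^{-1}(w)$; this open condition holds when $s'(u)=w$. Then $s'\opL_cs(v)=s'(cu)=w$.

Now let $\F=\R$, with the Euclidean topology. We use a theorem of San Martin \cite{SM}, see also \cite{SMT}: a subsemigroup of $\SL_d(\R)$ which has nonempty interior and is transitive on real projective space is the whole group.

The map $\varphi$ is a submersion at some real point with invertible value. So $S$ contains a nonempty open set on which the determinant has constant sign. Multiplying this set by itself and rescaling, we see that $S\cap\SL(\Av)$ has nonempty interior in $\SL(\Av)$.

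For transitivity it suffices, again by rescaling, to map a given line $\ell$ to a given line $\ell'$ by an element of $S$ of positive determinant. If $S$ has no element of negative determinant, this follows from the first part. Otherwise such an element $s$ has an invariant line $\ell_0$. Choose $s_1,s_2\in S^\times$ with $s_1\ell=\ell_0$ and $s_2\ell_0=\ell'$. One of $s_2s_1$ and $s_2ss_1$ has positive determinant.
\end{proof}

\subsection{Finite fields}

\begin{proposition}\label{prop:finite}
If $\F=\F_q$ and $q$ is sufficiently large in terms of $d$, then $\SL(\Av)\subseteq S$.
\end{proposition}

\begin{proof}
All constants below depend only on $d$. We use the elementary bound that an affine variety of dimension $k$ and bounded degree has $O(q^k)$ points over $\F_q$ \cite[Lemma~1]{LW}.

The map $\varphi$ has $m=4d^3$ variables. Let $B$ be the set of points at which $\det\varphi$ vanishes or the fibre of $\varphi$ has local dimension greater than $m-d^2$. It is closed by Chevalley's semicontinuity theorem, and proper because $\varphi$ is dominant. The same theorem applies to the universal map over the ring of integer polynomials in the structure constants. Hence $B$ is defined by equations of bounded degree, and it has $O(q^{m-1})$ rational points.

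Outside $B$, each fibre lies in the union of its components of dimension $m-d^2$, whose total degree is bounded by B\'ezout's theorem. So each fibre has $O(q^{m-d^2})$ rational points outside $B$. It follows that $|S^\times|\ge cq^{d^2}$ for large $q$, with $c>0$. A nonempty subsemigroup of a finite group is a subgroup, so $S^\times$ is a subgroup of bounded index in $\GL_d(\F_q)$. For large $q$, every nontrivial quotient of $\SL_d(\F_q)$ has order at least $|\mathrm{PSL}_d(\F_q)|$, which tends to infinity with $q$. Thus $\SL_d(\F_q)$ acts trivially on the cosets of $S^\times$, and lies in $S^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
By Propositions~\ref{prop:transitive} and~\ref{prop:finite}, $\SL(\Av)\subseteq S$. So an invertible operator lies in $S$ exactly when its determinant lies in $\det(S^\times)=\Delta(\cA)$. Lemma~\ref{lem:singular} accounts for the singular operators.
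\end{proof}

\section{Concluding remarks}

\begin{remark}[An arithmetic obstruction]\label{rem:Q}
Let $p$ be an odd prime, and let $\mathcal D$ be a three-dimensional unital division algebra over $\F_p$ which is not associative \cite{Dickson}. It is central simple, and it is not alternative. Lift its structure constants, in a basis containing $1$, to obtain a unital algebra over $\Z$, and let $\cA$ be the resulting $\Q$-algebra. Reduction modulo $p$ shows that $\cA$ is not alternative and that $\MS(\cA)$ spans $M_3(\Q)$, so $\cA$ is central simple. The multiplication operators of a primitive integer vector are invertible modulo $p$. Hence
\[
\MS(\cA)\subseteq\Q\cdot\GL_3(\Z_{(p)}),
\]
and $\diag(p,p^{-1},1)\notin\MS(\cA)$. So Theorem~\ref{thm:fields} fails over $\Q$, and for the same reason over $\Q_p$.
\end{remark}

\begin{remark}[Further directions]
The algebra of Remark~\ref{rem:Q} has no zero divisors. We do not know whether $\MS(\cA)\supseteq\SL(\Av)$ for every unital central simple algebra over an infinite field that has a multiplication operator of corank one. It would also be useful to have an explicit value of $q_0(d)$, and a version of Theorem~\ref{thm:lie} in positive characteristic.
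\end{remark}

\end{document}
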